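# The real field with an arbitrary finite rank subgroup of ℂ^×

Claude

*Autonomous unpublished manuscript*

**Abstract.** Caulfield proved quantifier reduction and computed the open core for the real field with a group $\Gamma\varepsilon^{\mathbb Z}$, where $\Gamma$ is a dense finite rank subgroup of the unit circle. We classify the expansions by arbitrary finite rank subgroups of $\mathbb C^\times$. Either $\mathbb Z$ is definable, or the structure has quantifier reduction, NIP, and one of three explicit kinds of open core. The classification is unconditional except for groups dense in a finite union of logarithmic spirals whose slope lies in a fixed countable set. For those groups it follows from Schanuel's conjecture.

## 1. Introduction

Let $\overline{\mathbb R}$ be the real ordered field, and identify $\mathbb C$ with $\mathbb R^2$. "Definable" allows parameters. The *open core* of a structure is the reduct generated by its definable open sets.

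Write $\mathbb P=\mathbb R^{>0}$, $\mathbb U$ for the unit circle, $\mu_n$ for the $n$th roots of unity, $\operatorname{sg}(z)=z/|z|$, and $H^{[k]}$ for the $k$th powers in a group $H$. For real $\omega\ne0$, let $\Sigma_\omega=\{t^{1+i\omega}:t>0\}$ be the logarithmic spiral.

### Previous results

The structure $(\overline{\mathbb R},S)$ has been analysed for the following finite rank groups $S\le\mathbb C^\times$.

- Subgroups of $\mathbb P$, by van den Dries [D] and van den Dries–Günaydın [DG], and subgroups of $\mathbb U$, by Belegradek–Zilber [BZ] and Günaydın [Gü]. See [GH1, GH2] for open cores and NIP.
- Cyclic groups, by Hieronymi [H1]. Hieronymi, Walsberg and Xu [HWX] extended this to all discrete linear groups.
- The groups $\Gamma\varepsilon^{\mathbb Z}$ with $\Gamma$ dense in $\mathbb U$, for which Caulfield [C1, Theorem A] proved (T1) and (T2) below. Her thesis [C2] also studies groups generated by one complex number and one positive real.

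Caulfield conjectured that if $S\le\mathbb C^\times$ is finitely generated and $(\overline{\mathbb R},S)$ does not define $\mathbb Z$, then the open core is a reduct of some $(\overline{\mathbb R},\Sigma_\omega)$; see [HWX, §1]. Related expansions by power functions are treated under Schanuel conditions in [H3] and [Zh].

### New results

Let $S\le(\mathbb C^\times)^d$, and let $\Delta\le\mathbb P$ be cyclic, possibly trivial. Call $S$ **$\Delta$-tame** if $(\overline{\mathbb R},S)$ defines $\Delta$ and the following hold.

- **(T1)** Every definable set is a Boolean combination of sets $\{x:\exists y\in S^n\ (x,y)\in W\}$ with $W$ semialgebraic.
- **(T2)** Every definable open set is definable in $(\overline{\mathbb R},\Delta)$.
- **(T3)** The theory of $(\overline{\mathbb R},S)$ has NIP.

Call $S$ **$\Sigma_\omega$-tame** if the same holds with $\Sigma_\omega$ in place of $\Delta$, and with $W$ definable in $(\overline{\mathbb R},\Sigma_\omega)$.

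Call $\omega$ **good** if there is a constant $c$ such that
$$\operatorname{trdeg}\mathbb Q(t_1,\dots,t_m,t_1^{i\omega},\dots,t_m^{i\omega})\ge m-c$$
for all $m$ and all multiplicatively independent $t_1,\dots,t_m\in\mathbb P$.

By [BKW, Theorem 1.2], this holds with $c=0$ whenever $i\omega$ is exponentially transcendental. So *all but countably many $\omega$ are good*. Schanuel's conjecture, applied to the $2m$ numbers $\log t_j$ and $i\omega\log t_j$, implies that every $\omega\neq0$ is good, with $c=1$.

**Theorem 1.** *Let $S\le\mathbb C^\times$ have finite rank, and let $C$ be its closure in $\mathbb C^\times$. Exactly one of the following cases occurs.*

*(a) $\mathbb U\subseteq C$ or $\operatorname{sg}(S)$ is finite. Then $S$ is $\Delta$-tame, where $\Delta$ is the first of the groups $|S|=\{|s|:s\in S\}$ and $S\cap\mathbb P$ that is infinite cyclic, and $\Delta=\{1\}$ if neither is.*

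*(b) $S$ is discrete and $\operatorname{sg}(S)$ is infinite. Then $(\overline{\mathbb R},S)$ defines $\mathbb Z$.*

*(c) $C=\mu_n\Sigma_\omega$ for some $n$ and $\omega$. Then $S$ is $\Sigma_\omega$-tame, provided $\omega$ is good.*

Case (b) is known. Case (a) contains Caulfield's theorem and requires no splitting of $S$ into a real part and a circular part. In particular, it covers every dense finite rank subgroup of $\mathbb C^\times$.

**Corollary.** *Caulfield's conjecture holds for all finite rank groups, except possibly those in case (c) with $\omega$ in a fixed countable set. Schanuel's conjecture implies it in full.*

I do not know how to remove the hypothesis on $\omega$ unconditionally.

The method also works in higher dimension, and hence for finitely many groups at once.

**Theorem 2.** *Let $S\le(\mathbb C^\times)^d$ have finite rank. Suppose that $(\overline{\mathbb R},S)$ defines no function $t\mapsto t^r$ on $\mathbb P$ with $r\in\mathbb R\setminus\mathbb Q$.*

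*(a) If it defines no spiral, then $S$ is $\Delta$-tame for some $\Delta$.*

*(b) If it defines $\Sigma_\omega$ with $\omega$ good, then $S$ is $\Sigma_\omega$-tame.*

The spiral cases rest on a Mordell–Lang theorem for a transcendental o-minimal structure. Put $\mathcal R_\omega=(\overline{\mathbb R},\,t^{i\omega}|_{[1,2]})$.

**Theorem 3.** *Let $\omega$ be good and let $\Gamma\le\mathbb P$ have finite rank. If $X\subseteq\mathbb P^n$ is definable in $\mathcal R_\omega$ and $\dim X<n$, then $X\cap\Gamma^n$ lies in a finite union of sets $\{x:x^e=\gamma\}$ with $e\in\mathbb Z^n\setminus\{0\}$ and $\gamma\in\Gamma$.*

**Sources of the methods.** The back-and-forth framework descends from [DG] and [C1]. Recovering open sets from generic tuples is an idea of Boxall and Hieronymi [BH]. The use of predimensions and atypical intersections to make a Schanuel condition uniform is due to Zilber [Z].

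## 2. Results used

The structure $\mathcal R_\omega$ is a reduct of $\mathbb R_{\rm an}$, so it is o-minimal and polynomially bounded with field of exponents $\mathbb Q$. Put $\Delta_\omega=e^{2\pi\mathbb Z/\omega}$. Since $t\mapsto t^{i\omega}$ is a homomorphism with kernel $\Delta_\omega$, the structures $(\mathcal R_\omega,\Delta_\omega)$ and $(\overline{\mathbb R},\Sigma_\omega)$ are interdefinable. Throughout, $\mathcal R$ denotes $\overline{\mathbb R}$ or some $\mathcal R_\omega$.

A finite rank group $S\le\mathbb C^\times$ is countable, and each $S^{[k]}$ has finite index in it.

**Fact A** (Laurent [L]). If $\Gamma\le\mathbb C^\times$ has finite rank, the zeros in $\Gamma^n$ of a nonzero complex Laurent polynomial lie in a finite union of sets $\{z^e=\gamma\}$ with $e\ne0$ and $\gamma\in\Gamma$.

**Fact B** (Hieronymi [H1, Theorem 1.3], [H2, Theorem E]). The expansion of $\overline{\mathbb R}$ by two incommensurable infinite cyclic subgroups of $\mathbb P$ defines $\mathbb Z$. If $D\subseteq\mathbb R^n$ is discrete and $(\overline{\mathbb R},D)$ defines a set that is dense and codense in an interval, then it defines $\mathbb Z$.

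**Fact C** ([D], [M, Theorem 3.4.2 and its proof], [GH2]). Let $\Delta\le\mathbb P$ be infinite cyclic. Then $(\mathcal R,\Delta)$ has NIP. It eliminates quantifiers in the language with all $\mathcal R$-definable functions and relations, predicates for the $\Delta^{[k]}$, and the function $\lfloor x\rfloor=\max(\Delta\cap(0,x])$, extended by $0$ for $x\le 0$.

By splitting according to the values of the subterms $\lfloor\cdot\rfloor$, every set definable in $(\mathcal R,\Delta)$ is therefore a countable union of $\mathcal R$-definable sets.

**Fact D** (Gabrielov [Ga]). Take an $\mathbb R$-algebra of functions analytic near a compact interval, closed under differentiation. The expansion of $\overline{\mathbb R}$ by real constants and the restrictions of these functions to the interval is model complete.

**Fact E** (Wilkie [W, Theorem 5.1]). Let $K$ be an elementary extension of an expansion of $\overline{\mathbb R}$. Let $\mathcal O$ be a Noetherian ring of definable $C^\infty$ functions $K^n\to K$ that contains the coordinate functions and is closed under differentiation. If $p\in\mathcal O$ has a zero, then some zero of $p$ is a common zero of $n$ functions in $\mathcal O$ whose Jacobian is nonsingular there.

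**Fact F** (the weak conjecture on intersections with tori, a theorem of Poizat and Zilber; see [K, Theorem 4.6]). Let $(W_b)$ be a constructible family of subvarieties of a complex algebraic torus $J\neq1$. There is a finite set $\Xi$ of nontrivial characters of $J$ with the following property. If $Y$ is a coset of an algebraic subgroup, and $V$ is an irreducible component of $W_b\cap Y$ with $\dim V>\dim W_b-\operatorname{codim}_JY$, then some $\xi\in\Xi$ is constant on $V$.

**Fact G** (Poizat; see [S, Chapter 2]). A complete theory $\mathcal T$ has NIP if and only if, for all $n$ and all models $M\prec N$ with $|M|\ge|\mathcal T|$, at most $2^{|M|}$ types in $S_n(N)$ are finitely satisfiable in $M$.

## 3. Standard subgroups of real tori

A *torus* will mean a finite product $T$ of copies of $\mathbb P$ and $\mathbb U$. Polar coordinates identify $(\mathbb C^\times)^d$ with a torus.

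A *morphism* of tori is a map whose $\mathbb P$-coordinates are integer monomials in the $\mathbb P$-coordinates, and likewise for $\mathbb U$. A *character* is a morphism to $\mathbb P$ or to $\mathbb U$. A *subtorus* $Z\le T$ is the image of a morphism. After an automorphism of $T$, it is a coordinate factor: $T=Z\times T'$.

Fix a cyclic group $\Delta\le\mathbb P$. Let $\Delta_T\le T$ consist of the points whose $\mathbb P$-coordinates lie in $\Delta$ and whose $\mathbb U$-coordinates equal $1$. Call a subgroup $H\le T$ **standard** if its closure $\operatorname{cl}H$ has a finite index subgroup $ZD$, with $Z$ a subtorus and $D\le\Delta_T$.

In coordinates $T=Z\times T'$, such a group $ZD$ equals $Z\times D'$ with $D'\le\Delta_{T'}$. Hence it is closed. It is also definable in $(\overline{\mathbb R},\Delta)$, since $D'$ is the image of some $\Delta^r$ under a morphism. It follows that:

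- closures of standard groups are definable in $(\overline{\mathbb R},\Delta)$;
- standardness is preserved by products, by images under morphisms, and by passing to subgroups or overgroups of finite index.

The next lemma is a local version of B. H. Neumann's covering lemma.

**Lemma 3.1.** *Let $N\le T$ be standard. Let $N_1,\dots,N_r\le N$ have infinite index, and suppose that no $N_j$ lies in the kernel of a nontrivial character of $T$. Then finitely many cosets of the $N_j$ cannot cover a nonempty open subset of $N$.*

*Proof.* Suppose they cover an open set $O$. After translating, $1\in O$.

We first reduce to $r=1$. Write $O\subseteq X\cup Y$, where $X$ is a finite union of cosets of $N_r$ and $Y$ is a finite union of cosets of the other groups. Choose an open $V\ni1$ in $N$ with $VV\subseteq O$. If $V\subseteq XX^{-1}$, then finitely many cosets of $N_r$ cover $V$. Otherwise pick $t\in V\setminus XX^{-1}$. For $v\in V$, the points $v$ and $tv$ cannot both lie in $X$. So $V\subseteq Y\cup t^{-1}Y$, and $r$ drops.

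Now let $r=1$ and put $N'=N\cap\operatorname{cl}N_1$. Finitely many cosets of this relatively closed group cover $O$, so $N'$ is open in $N$. Every coset of $N_1$ in $N'$ is dense in $N'$ and so meets $O$. Thus $[N':N_1]$ is finite, and $[N:N']$ is infinite.

Write $T=Z\times T'$ and $\operatorname{cl}N=Z\times D$, where $D\cap\Delta_{T'}$ has finite index in $D$. Let $\pi$ be the projection to $T'$. The group $\operatorname{cl}N'$ is open in $\operatorname{cl}N$, so it contains $Z$. Hence $N'\supseteq N\cap Z$, and $\pi N'$ has infinite index in $\pi N=D$.

Therefore $\pi N'\cap\Delta_{T'}$ has infinite index in $\Delta_{T'}$, and a nontrivial character $\chi:T'\to\mathbb P$ kills it. It has finite index in $\pi N'$, and $\mathbb P$ is torsion-free. So $\chi\pi$ kills $N'\supseteq N_1$, a contradiction. ∎

## 4. A criterion for tameness

Let $S$ be a finite rank subgroup of a torus $T_0$. Let $\mathcal H$ be the class of all groups
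$$\alpha(S^n\cap\ker\beta),$$
where $\alpha$ and $\beta$ are morphisms defined on $T_0^n$. This class is closed under products, images under morphisms, and intersections with kernels of morphisms. Hence it is closed under $(H,H')\mapsto H\cap\alpha^{-1}(H')$.

Let $\Gamma_{\mathbb P}$ be the group generated by all $\mathbb P$-coordinates of elements of $S$, and define $\Gamma_{\mathbb U}$ likewise. For a torus $T$, let $\Gamma_T\le T$ be the corresponding product. It belongs to $\mathcal H$ and contains every member of $\mathcal H$ lying in $T$.

**Theorem 4.1.** *Let $\Delta\le\mathbb P$ be cyclic, possibly trivial. Assume:*

- **(H1)** *$\Delta\in\mathcal H$, and every member of $\mathcal H$ is standard.*
- **(H2)** *If $X\subseteq T$ is $\mathcal R$-definable and $\dim X<\dim T$, then $X\cap\Gamma_T$ is covered by finitely many fibres of nontrivial characters.*

*Then $(\mathcal R,S)$ satisfies (T1) with $W$ definable in $\mathcal R$, its definable open sets are definable in $(\mathcal R,\Delta)$, and it has NIP.*

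The proof occupies the rest of this section.

### 4.1. Free fields

Name all real numbers, and work in a monster model $K$ of the theory of $(\mathcal R,S)$. Write $X^*$ for the interpretation of a definable set $X$. A *model* is a small elementary substructure of $K$.

The terms "dcl" and "independent" always refer to the o-minimal reduct $\mathcal R$. A point of $\mathbb U^*$ is interdefinable with its real part and counts as one element for independence. A *field* is a small dcl-closed subset of $K$. Put
$$G=\Gamma_{\mathbb P}^*\cup\Gamma_{\mathbb U}^*,\qquad G_F=G\cap F(i).$$

By (H2), a tuple $g\in\Gamma_T^*$ is dependent if and only if $\chi(g)\in\Gamma_{\mathbb P}\cup\Gamma_{\mathbb U}$ for some nontrivial character $\chi$. For $Y\subseteq G$, put $\langle Y\rangle=G_{\operatorname{dcl}Y}$. Choosing a basis of $Y$ gives the following description.

**(†)** An element of $\Gamma_{\mathbb P}^*$ lies in $\langle Y\rangle$ exactly when it has a positive power in the group generated by $\Gamma_{\mathbb P}\cup(Y\cap\mathbb P^*)$. The same holds for $\mathbb U$.

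Call a field $F$ **free** if every tuple from $G$ that is independent over $G_F$ is independent over $F$.

**Lemma 4.2.**

*(a) Models are free.*

*(b) Let $F$ be free, let $Y\subseteq G$ be small, and let $A\subseteq K$ be small and independent over $F\cup G$. Then $F_1=\operatorname{dcl}(F\cup Y\cup A)$ is free, and $G_{F_1}=\langle G_F\cup Y\rangle$.*

*(c) Let $F$ be free and $g\in\Gamma_T^*$. After an automorphism of $T$, we have $g=(c,g_1)$ with $c$ a tuple from $G_F$ and $g_1$ independent over $F$.*

*Proof.* (a) A tuple from a model $M$ that is dependent over $G$ is dependent over $G_M$, by elementarity. Now use symmetry of independence.

(b) A tuple from $G$ that is independent over $G_F\cup Y$ is independent over $F\cup Y$ by freeness. It is then independent over $F\cup Y\cup A$ by the hypothesis on $A$. This gives both assertions.

(c) The characters $\chi:T\to\mathbb P$ with $\chi(g)\in F(i)$ form a direct summand of the lattice of characters $T\to\mathbb P$, because $F(i)$ is algebraically closed. The same holds for $\mathbb U$. Extending bases gives $g=(c,g_1)$ with $c$ from $G_F$ and with no nontrivial character of $g_1$ in $G_F$. Apply (†) and freeness. ∎

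### 4.2. Admissible maps

An **$F$-fibre** is a set presented as $C=\{y\in T^*:(c,y)\in H^*\}$, where $H\in\mathcal H$ and $c$ is a tuple from $G_F$. We allow $T$ to be trivial. If $C$ is nonempty, it is a coset of $N^*$, where $N=\{y:(1,y)\in H\}\in\mathcal H$.

Given an $\mathcal R$-elementary bijection $f:F\to F'$ with $f(G_F)=G_{F'}$, define $fC$ by replacing $c$ with $f(c)$. The $F$-fibres are closed under intersections, images under morphisms, translation by elements of $\Gamma_T$, and taking fibres over tuples from $G_F$. These operations act uniformly on presentations, so $f$ commutes with them.

Call such an $f$ **admissible** if:

- **(A1)** $F$ and $F'$ are free.
- **(A2)** The point of any one-point $F$-fibre has coordinates in $G_F$, and likewise for $F'$.
- **(A3)** For each $F$-fibre $C\subseteq T^*$ and each open $O\subseteq T^*$ that is $\mathcal R$-definable over $F$, we have $C\cap O\ne\emptyset\iff fC\cap fO\ne\emptyset$.

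Say that $f$ *respects $\mathcal H$* if $c\in H^*\iff f(c)\in H^*$ for all $H\in\mathcal H$ and all tuples $c$ from $F(i)$. Admissible maps respect $\mathcal H$, by (A3) with $T$ trivial.

Call $F$ **full** if it is free and every nonempty $F$-fibre has a point with coordinates in $G_F$. A free field $F$ with $G_F=G_M$ for some model $M$ is full.

**Lemma 4.3.** *Let $F$ be full and $F'$ free. An $(\mathcal R,\Delta)$-elementary bijection $f:F\to F'$ that respects $\mathcal H$ is admissible.*

*Proof.* We have $f(G_F)=G_{F'}$. Since $\mathcal H$ is closed under projections, a fibre $C$ is empty if and only if $fC$ is. A nonempty $C$ equals $eN^*$ with $e$ from $G_F$, and then $fC=f(e)N^*$. This gives (A2).

An open definable set meets $eN^*$ if and only if it meets $e(\operatorname{cl}N)^*$. By (H1), this is an $(\mathcal R,\Delta)$-condition, which gives (A3). ∎

**Lemma 4.4.** *Let $f:F\to F'$ be admissible and let $Y\subseteq G$ be small. Then $f$ extends to an $\mathcal R$-elementary map $f_1$ on $\operatorname{dcl}(F\cup Y)$ such that $c\in H^*\iff f_1(c)\in H^*$ for all $H\in\mathcal H$ and all tuples $c$ from $G_F\cup Y$.*

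*Proof.* By compactness it suffices to prove the following. Suppose that $g\in\Gamma_T^*$ lies in
$$(W\cap C)\setminus(C_1\cup\dots\cup C_r),$$
where $W$ is $\mathcal R$-definable over $F$ and $C,C_1,\dots,C_r$ are $F$-fibres. Then $(fW\cap fC)\setminus\bigcup_j fC_j$ is nonempty.

Apply Lemma 4.2(c) and pass to fibres over $c$. We may then assume that $g$ is independent over $F$. So $g$ lies in the interior of $W$ in $T^*$, and we may assume $W$ is open.

We induct on $r$, the case $r=0$ being (A3). Replace each $C_j$ by $C\cap C_j$. If some $C_j$ is empty, then so is $fC_j$, and we drop it. Otherwise $C$ and $C_j$ are cosets of $N^*$ and $N_j^*$, where $N_j\le N$. There are three cases.

*Case 1: some $N_j$ has finite index in $N$.* Then $g\in\gamma C_j$ for some $\gamma\in N\setminus N_j$. Since $\gamma fC_j\subseteq fC\setminus fC_j$, we may replace $C$ by $\gamma C_j$ and drop $C_j$.

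*Case 2: some $N_j$ is killed by a nontrivial character $\chi$.* Then $\chi(C_j)=\{e\}$, with $e\in G_F$ by (A2), and $\chi(fC_j)=\{f(e)\}$. Independence gives $\chi(g)\ne e$. Replace $W$ by $W\cap\{\chi\ne e\}$ and drop $C_j$.

*Case 3: neither occurs.* By Lemma 3.1, if a ball meets a coset of $N$ in $T$, the intersection is not covered by one coset of each of $N_1,\dots,N_r$. This is a first-order statement, so it holds in $K$. Since $fW\cap fC\neq\emptyset$ by (A3), we are done. ∎

**Proposition 4.5.** *Admissible maps are elementary.*

*Proof.* Admissible maps preserve atomic formulas, and their inverses are admissible. So it suffices to extend an admissible $f:F\to F'$ to an admissible map defined at a given $a\in K$.

Choose a model $M\supseteq F\cup\{a\}$, and apply Lemma 4.4 to $Y=G_M$. We obtain $f_1:F_1\to F_1'$. By Lemma 4.2(b), both fields are free, $G_{F_1}=Y$, and $G_{F_1'}=\langle f_1Y\rangle$.

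We claim that $\langle f_1Y\rangle=f_1Y$. Let $z\in\langle f_1Y\rangle$ lie in $\Gamma_T^*$, where $T$ is $\mathbb P$ or $\mathbb U$. By (†), $z^k=f_1(y)$ for some $k\geq1$ and $y\in Y$. Since $\Gamma_T^{[k]}\in\mathcal H$, we have $y=y_1^k$ with $y_1\in Y\cap T^*$. Then $z/f_1(y_1)$ is a root of unity in $\Gamma_T^*$, so it lies in $\Gamma_T$. This proves the claim, and hence $f_1$ respects $\mathcal H$.

If $a\in F_1$, put $f_2=f_1$. Otherwise $a\notin\operatorname{dcl}(F\cup G)$, by elementarity of $M$. In $\mathbb R$, finitely many images of the countable groups $\Gamma_T$ under definable functions cannot cover an interval, whatever the parameters. By transfer and saturation, some $a'\notin\operatorname{dcl}(F'\cup G)$ realizes the image under $f_1$ of the cut of $a$ over $F_1$. Extend $f_1$ to an $\mathcal R$-elementary map $f_2$ on $\operatorname{dcl}(F_1\cup\{a\})$ by $a\mapsto a'$.

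In either case, Lemma 4.2(b) shows that the domain $F_2$ and the range of $f_2$ are free and contain no new elements of $G$. So $f_2$ respects $\mathcal H$. Since $G_{F_2}=G_M$, the field $F_2$ is full.

If $\Delta\neq\{1\}$, then $F_2$ is closed under $\lfloor\cdot\rfloor$, because $M\cap\Delta^*\subseteq F_2\subseteq M$. The map $f_2$ respects each $\Delta^{[k]}$ and so commutes with $\lfloor\cdot\rfloor$. By Fact C it is $(\mathcal R,\Delta)$-elementary. This is automatic if $\Delta=\{1\}$. Now apply Lemma 4.3. ∎

### 4.3. Quantifier reduction

Call a formula *positive* if it is equivalent to $\exists y\in S^n\,\varphi(x,y)$ for an $\mathcal R$-formula $\varphi$. Positive formulas are closed under $\wedge$, $\vee$ and $\exists$, and they define all members of $\mathcal H$. By compactness, it suffices to show that tuples $a,b$ satisfying the same positive formulas have the same type.

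Let $F$ be the union of all finite subsets of $K$ that are positively definable over $a$. Define $F'$ likewise from $b$.

Each element of $F$ is the *unique* solution of a positive formula over $a$. Indeed, if $\theta(a,z)$ has exactly $k$ solutions, then the $j$th is defined by
$$\exists z_1<\dots<z_k\ \Big(z=z_j\wedge\bigwedge_l\theta(a,z_l)\Big).$$
Having at least one solution and having at least two solutions are both positive conditions. So the same formula has a unique solution over $b$. This defines a bijection $f:F\to F'$ with $f(a)=b$ that preserves positive formulas in both directions.

Every finite set of tuples that is positively definable over $F$ has its coordinates in $F$, and likewise for $F'$. Thus $F$ and $F'$ are fields, and (A2) and (A3) hold. By symmetry, it remains to show that $F$ is free.

Suppose not. Choose $g\in\Gamma_T^*$ of minimal length that is independent over $G_F$ but dependent over $F$. Let $p$ be its $\mathcal R$-type over $F$, and choose a model $M\supseteq F$.

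Any $g'\in\Gamma_T^*$ realizing $p$ is also a minimal counterexample, as is its image under any automorphism of $T$. By Lemma 4.2(c), one such image is $(c,g_1)$, with $c$ from $G_M$ and $g_1$ independent over $M$. Then $c$ must be dependent over $F$. By minimality $g_1$ is empty, so $g'$ has coordinates in $G_M$.

Thus $p$ has only a small set of realizations in $\Gamma_T^*$. By saturation, some formula of $p$ has only finitely many solutions in $\Gamma_T^*$. That finite set is positively definable over $F$, so $g$ has coordinates in $G_F$. This is a contradiction.

Hence $f$ is admissible, and Proposition 4.5 proves (T1).

### 4.4. Open sets

Call a tuple *generic* if it is independent over $G$. This is a type-definable condition. If $a$ is generic, then $\operatorname{dcl}(a)$ is free and $G_{\operatorname{dcl}(a)}=G_{\mathbb R}$, so $\operatorname{dcl}(a)$ is full. By Lemma 4.3 and Proposition 4.5, generic tuples with the same $(\mathcal R,\Delta)$-type have the same type.

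By compactness, for every definable $X\subseteq\mathbb R^n$ there is an $(\mathcal R,\Delta)$-definable $Y$ such that $X^*\triangle Y^*$ contains no generic tuple. By compactness again, $X\triangle Y$ lies in finitely many sets
$$\{x:\exists\gamma\in\Gamma_T\ \ x_j=h((x_l)_{l\ne j},\gamma)\}$$
with $h$ definable in $\mathcal R$. So $X\triangle Y$ is meagre.

Now let $O\subseteq\mathbb R^n$ be open and definable. Let $X$ be the set of $(x,r)\in\mathbb R^n\times\mathbb P$ such that the open ball $B(x,r)$ lies in $O$. It is closed in $\mathbb R^n\times\mathbb P$. Choose $Y\subseteq\mathbb R^n\times\mathbb P$ as above. Then $\operatorname{int}(Y)\setminus X$ is open and meagre, hence empty.

For $z\in O$, there is a nonempty open box $V\subseteq X$ of pairs $(x,r)$ with $z\in B(x,r)$. The set $Y\cap V$ is nonmeagre and is a countable union of $\mathcal R$-definable sets, so it has interior. Therefore
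$$O=\bigcup_{(x,r)\in\operatorname{int}(Y)}B(x,r),$$
which is definable in $(\mathcal R,\Delta)$.

### 4.5. NIP

We use Fact G. Let $M\prec N$ be models. By the extension property for coheirs, any type over $N$ that is finitely satisfiable in $M$ is realized in a model $M_1\succ M$ such that $|M_1|=|M|$ and $\operatorname{tp}(M_1/N)$ is finitely satisfiable in $M$.

We claim that, for an enumerated such $M_1$, the type $\operatorname{tp}(M_1/N)$ is determined by $\operatorname{tp}(M_1/M)$ and the $(\mathcal R,\Delta)$-type of $M_1$ over $N$. There are at most $2^{|M|}$ possibilities for the first. By Facts C and G, there are at most $(2^{|M|})^{|M|}=2^{|M|}$ for the second. So the claim proves NIP.

Put $F=\operatorname{dcl}(M_1\cup N)$, and let $A$ be a basis of $N$ over $M\cup G_N$. By elementarity of $N$, the set $A$ is independent over $M\cup G$. It is even independent over $M_1\cup G$, since finite satisfiability moves the $M_1$-parameters of any dependence into $M$. By Lemma 4.2(b), $F$ is free and $G_F=\langle G_{M_1}\cup G_N\rangle$.

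Let $H\le T$ be in $\mathcal H$, and let $g,h\in\Gamma_T^*$ come from $M_1$ and $N$ respectively. Finite satisfiability gives
$$gh\in H^*\iff gm^{-1}\in H^*\text{ and }mh\in H^*\text{ for some }m\in\Gamma_T^*\text{ from }M.\tag{1}$$

Apply (1) to an image $\alpha(H')$ with $H'\in\mathcal H$, and take witnesses in $M_1$ and $N$. We find that if $gh\in\alpha(H')^*$, then $gh=\alpha(g'h')$ with $g',h'\in H'^*$ from $M_1$ and $N$ respectively.

Take $\alpha$ to be a power map. Together with (†), and the fact that roots of unity in $G$ lie in $G_M$, this shows that every element of $G_F$ is such a product $gh$. Taking $\alpha$ to be a projection then shows that $F$ is full.

Suppose now that $M_2$ is another such model with the same two types. The induced map $\operatorname{dcl}(M_1\cup N)\to\operatorname{dcl}(M_2\cup N)$ is $(\mathcal R,\Delta)$-elementary, and it respects $\mathcal H$ by (1). It is elementary by Lemma 4.3 and Proposition 4.5. This proves the claim and completes the proof of Theorem 4.1. ∎

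## 5. Proof of Theorem 3

Write $\hat t=t^{i\omega}$, and view $\mathbb P$ as a $\mathbb Q$-vector space. By cell decomposition and a permutation of coordinates, we may assume that $X$ projects injectively to the first $n-1$ coordinates.

Put $\rho(s)=(2+s^2)/(1+s^2)$, which maps $\mathbb R$ onto $(1,2]$, and put $\phi(s)=\rho(s)^{i\omega}$. Fact D applies to $\mathbb R[t,t^{-1},\operatorname{Re}\hat t,\operatorname{Im}\hat t]$ on $[1,2]$, so $X$ is existentially definable. Unnest the terms, substitute $t=\rho(s)$ for arguments in $(1,2]$, and replace inequalities by equations in new variables. This gives
$$X=\{x:\exists s\in\mathbb R^N\ p(x,s)=0\},$$
where $p$ is a real polynomial in $x$, $s$, and the $\operatorname{Re}\phi(s_j)$ and $\operatorname{Im}\phi(s_j)$.

For a finite-dimensional subspace $\Lambda\le\mathbb P$, put
$$\delta(\Lambda)=\operatorname{trdeg}\mathbb Q(\Lambda,\hat\Lambda)-\dim\Lambda .$$
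Since $\omega$ is good, $\delta$ is bounded below. Choose $\Lambda$ minimizing $\delta$ among the finite-dimensional subspaces that contain $\Gamma$, $|\omega|$, and the absolute values of the nonzero coefficients of $p$.

Let $k\subseteq\mathbb C$ be the algebraic closure of $\mathbb Q(\Lambda,\hat\Lambda)$. It is closed under conjugation, hence under absolute value. By minimality,
$$\operatorname{trdeg}(t,\hat t/k)\ge\dim_{\mathbb Q}(t/\Lambda)\quad\text{for every tuple }t\text{ from }\mathbb P.\tag{2}$$

In this section, stars refer to an $\aleph_1$-saturated elementary extension of $\mathbb R$ equipped with all relations. Exponents and polynomial degrees remain ordinary integers. We first make (2) uniform.

**Lemma 5.1.** *If $t\in(\mathbb P^*)^m$ is multiplicatively independent over $\Lambda^*$, then $\operatorname{trdeg}(t,\hat t/k^*)\ge m$.*

*Proof.* Assume $m\ge1$. Put
$$A=\{e\in\mathbb Z^m:t^e\in k^*\},\qquad A'=\{e\in\mathbb Z^m:\hat t^{\,e}\in k^*\}.$$
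These are direct summands of $\mathbb Z^m$. By (2) and transfer, $\tau,\hat\tau\in k^*$ implies $\tau\in\Lambda^*$. So $A\cap A'=0$. Taking absolute values shows that
$$t^e\hat t^{\,e'}\in k^*\iff(e,e')\in A\times A'.\tag{3}$$
Let $J\le(\mathbb C^\times)^{2m}$ be the algebraic torus on which the characters in $A\times A'$ are trivial. It has dimension at least $m$.

Suppose the lemma fails. Then the algebraic locus of $(t,\hat t)$ over $k^*$ has dimension less than $m$ and lies in a coset of $J^*$. Varying the coefficients of its equations gives a constructible family $(W_b)$ over $\mathbb Q$, all of whose members have dimension less than $m$ and lie in a coset of $J$.

Apply Fact F in $J$ to the family of translates $z^{-1}W_b$ with $z\in W_b$. Extend the resulting characters to $(\mathbb C^\times)^{2m}$. We obtain a finite set $\Xi\subseteq\mathbb Z^{2m}\setminus(A\times A')$.

*Claim.* If $b$ is a tuple from $k$, $u\in\mathbb P^m$, and $y=(u,\hat u)\in W_b$, then $y^\xi\in k$ for some $\xi\in\Xi$.

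To prove this, let $Q=\{e\in\mathbb Z^m:u^e\in\Lambda\}$, and let $q$ be its rank. Let $J'\le J$ be the subgroup killed by $Q\times Q$. Since $A\cap A'=0$,
$$\operatorname{codim}_JJ'=2q-\operatorname{rk}(Q\cap A)-\operatorname{rk}(Q\cap A')\ge q .$$
The coset $yJ$ is defined over $k$, because it contains $W_b$. The characters in $Q\times Q$ take values in $k$ at $y$, so $yJ'$ is also defined over $k$.

Let $V$ be an irreducible component of $W_b\cap yJ'$ through $y$. It is defined over $k$, so (2) gives
$$\dim V\ge m-q>\dim W_b-\operatorname{codim}_JJ'.$$
Hence some $\xi\in\Xi$ is constant on $V$. The constant lies in $k$, because $V$ has a $k$-point. This proves the claim.

The claim is first-order. Transferring it and applying it to $(t,\hat t)$ contradicts (3). ∎

Now suppose that Theorem 3 fails. By saturation there is $g\in X^*\cap(\Gamma^*)^n$ with $g^e\notin\Gamma$ for all $e\ne0$. Since $\Gamma^*\cap\mathbb R=\Gamma$, we have $g^e\notin\mathbb R$ for all $e\neq0$. We derive incompatible bounds on a transcendence degree.

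**Upper bound.** Let $\mathcal O$ be the ring of functions of $(x_n,s)$ generated over $(k\cap\mathbb R)(g_1,\dots,g_{n-1})$ by the coordinates and the functions
$$(1+s_j^2)^{-1},\quad(2+s_j^2)^{-1},\quad\operatorname{Re}\phi(s_j),\quad\operatorname{Im}\phi(s_j).$$
It is Noetherian. It is closed under differentiation because $\phi'=i\omega(\rho'/\rho)\phi$.

By Fact E, some zero $(x_n,s)$ of $p(g_1,\dots,g_{n-1},\cdot,\cdot)$ is a nonsingular solution of a square system from $\mathcal O$. Injectivity of the projection forces $x_n=g_n$.

Put $t_j=\rho(s_j)$. Let $V$ be the $\mathbb Q$-subspace of $\mathbb P^*$ spanned by $\Lambda$ and the $t_j$, and put $m=\dim V/\Lambda$. Let $E$ be the algebraic closure of $k(g,t,\hat t)$. It contains $s$, $V$ and $\hat V$.

For a $k$-derivation $\partial$ of $E$, the map
$$\theta_\partial:V\to E,\qquad \theta_\partial(\tau)=\frac{\partial\hat\tau}{\hat\tau}-i\omega\frac{\partial\tau}{\tau}$$
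is $\mathbb Q$-linear and vanishes on $\Lambda$. So the conditions $\theta_\partial=0$ and $\partial g_1=\dots=\partial g_{n-1}=0$ amount to $m+n-1$ linear conditions on $\partial$.

Suppose they hold. Then $\partial(\phi(s_j))=\phi'(s_j)\,\partial s_j$. Since $\bar\phi=1/\phi$, the chain rule holds at $(g_n,s)$ for every function in $\mathcal O$. Nonsingularity gives $\partial g_n=0$ and $\partial s=0$, so $\partial=0$. Therefore
$$\operatorname{trdeg}(E/k)\le m+n-1.\tag{4}$$

**Lower bound.** Choose a basis $\tau_1,\dots,\tau_m$ of $V$ over $\Lambda$ such that $\tau_1,\dots,\tau_l$ is a basis of $V\cap\Lambda^*$ over $\Lambda$. The elements
$$g_1,\dots,g_n,\hat\tau_1,\dots,\hat\tau_l$$
lie in $(\Lambda\hat\Lambda)^*\subseteq k^*$. We show that they are algebraically independent over $k$.

If they are not, Fact A for the finite rank group $\Lambda\hat\Lambda$ gives, by transfer, a pair $(e,e')\ne0$ with $g^e\hat\tau\in\mathbb C$, where $\tau=\prod_{j\le l}\tau_j^{e'_j}$. Taking absolute values gives $g^e\in\mathbb R$. So $e=0$ and $\hat\tau\in\mathbb C$.

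Every element of $V$ lies between two positive reals, and $t\mapsto\hat t$ has finite fibres on compact subintervals of $\mathbb P$. Hence $\tau\in\mathbb R\cap\Lambda^*=\Lambda$. This forces $e'=0$, a contradiction.

Finally, $\tau_{l+1},\dots,\tau_m$ are multiplicatively independent over $\Lambda^*$. Lemma 5.1 gives
$$\operatorname{trdeg}(E/k)\ge(n+l)+(m-l)=m+n,$$
contradicting (4). ∎

## 6. Proofs of Theorems 1 and 2

Hypothesis (H2) holds in both situations that we need.

- Let $\mathcal R=\overline{\mathbb R}$. A semialgebraic $X\subseteq T$ with $\dim X<\dim T$ lies in the zero set of a nonzero Laurent polynomial in the coordinates of $T$, since $\bar u=u^{-1}$ on $\mathbb U$. Apply Fact A, and then apply $|\cdot|$ or $\operatorname{sg}$ to each equation $z^e=\gamma$.
- Let $\mathcal R=\mathcal R_\omega$ with $\omega$ good, and let $T_0$ be a power of $\mathbb P$. If $T$ has a $\mathbb U$-coordinate, that coordinate is trivial on $\Gamma_T$. Otherwise use Theorem 3.

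So in each application of Theorem 4.1 it remains to check (H1).

### Proof of Theorem 1

Suppose that $S$ is in neither case (a) nor case (b). Then $C\cap\mathbb U=\mu_n$ for some $n$, and $C$ is not discrete. So the identity component of $C$ is $C^0=\{t^{1+i\omega}:t>0\}$ for some real $\omega$, and $C=\mu_nC^0$. Since $\operatorname{sg}(S)$ is infinite, $\omega\ne0$. Thus the cases are exhaustive, and they are clearly exclusive.

**(a)** We have $\Delta\in\mathcal H$. The group $S\cap\mathbb U$ is finite or dense in $\mathbb U$. Each of $S\cap\mathbb P$ and $|S|$ is dense in $\mathbb P$ or contained in $\Delta$. So these three groups are standard. The group $S$ is standard as well, since either $C=\operatorname{cl}|S|\times\mathbb U$ or $S\cap\mathbb P$ has finite index in $S$.

Images of standard groups are standard. It therefore suffices to treat the groups
$$H=\{s\in S^n:|s|^A=1,\ \operatorname{sg}(s)^{A'}=1\},$$
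where $A$ and $A'$ are integer matrices, acting by monomials.

Choose a basis of $\mathbb Q^n$ consisting of integer vectors, such that each of $\ker A$ and $\ker A'$ is spanned by a subset of it. Its matrix $M$ defines an endomorphism $s\mapsto s^M$ of $S^n$. The image has finite index, because it contains $(S^{[|\det M|]})^n$.

In each of $AM$ and $A'M$, the nonzero columns are linearly independent. Hence the preimage of $H$ in $S^n$ has a finite index subgroup that is a product of copies of
$$S,\qquad S\cap\mathbb P,\qquad S\cap\mathbb U,\qquad\{1\}.$$
The image of this product is standard and has finite index in $H$. So (H1) holds, and Theorem 4.1 applies with $\mathcal R=\overline{\mathbb R}$.

**(b)** The set $\operatorname{Re}\operatorname{sg}(S)$ is dense and codense in $[-1,1]$. Apply Fact B.

**(c)** The spiral $\Sigma_\omega=C^{[n]}$ is definable. The group $S\cap\Sigma_\omega$ has finite index in $S$, and $B=|S\cap\Sigma_\omega|$ is dense in $\mathbb P$. Hence $(\overline{\mathbb R},S)$ is interdefinable with $(\mathcal R_\omega,B\times\Delta_\omega)$.

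To check (H1) for $B\times\Delta_\omega$, with $\Delta=\Delta_\omega$, consider
$$H=\{(b,d)\in B^m\times\Delta^m:b^Ad^{A'}=1\}.$$
After an automorphism in the variables $b$, the first $r$ columns of $A$ vanish and the remaining ones are linearly independent. Then $H=B^r\times H'$, where $H'\le(\Delta^{1/k})^{2m-r}$ for some $k\geq1$. Both factors are standard.

So Theorem 4.1 applies. Existential quantifiers over $B\times\Delta_\omega$ can be rewritten as existential quantifiers over $S$ followed by an $(\overline{\mathbb R},\Sigma_\omega)$-formula. Thus $S$ is $\Sigma_\omega$-tame. ∎

### Proof of Theorem 2

The structure $(\overline{\mathbb R},S)$ does not define $\mathbb Z$, since otherwise it would define all Borel sets, including the irrational power functions. Fact B therefore gives:

- **(i)** Any two definable infinite cyclic subgroups of $\mathbb P$ are commensurable.
- **(ii)** A definable discrete subgroup of a torus has cyclic projections to the $\mathbb P$-coordinates and finite projections to the $\mathbb U$-coordinates.

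*Claim.* Let $C\le T$ be closed and definable. Assume that no spiral is definable, or that all $\mathbb U$-coordinates are trivial on $C$. Then the identity component of $C$ is a subtorus.

The Lie algebra of $C$, as a subspace of $\mathbb R^{\dim T}$, is spanned by its nonzero vectors of minimal support. Let $v$ be one of them, with support $I$. It suffices to show that $v$ is proportional to a rational vector and that $I$ contains coordinates of only one kind.

The closed definable group $C_I=\{x\in C:x_j=1\text{ for }j\notin I\}$ has Lie algebra $\mathbb Rv$. If $I$ consists of $\mathbb U$-coordinates, then $\exp(\mathbb Rv)$ is closed in a compact torus, so $v$ is proportional to a rational vector.

Otherwise we may assume that coordinate $1\in I$ is a $\mathbb P$-coordinate and that $v_1=1$. The group $D=\{x\in C_I:x_1=1\}$ is discrete, and $C_I=\exp(\mathbb Rv)D$. Let $j\in I\setminus\{1\}$, and let $D_j$ be the $j$th projection of $D$.

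If $j$ were a $\mathbb U$-coordinate, then $D_j$ would have finite order $k$ by (ii). The set $\{(x_1,x_j^k):x\in C_I\}$ would then be the graph of $t\mapsto t^{ikv_j}$, which is excluded by the assumption.

So $j$ is a $\mathbb P$-coordinate, and $\{(t,t^{v_j}d):t>0,\ d\in D_j\}$ is definable. If $D_j$ is trivial, then $v_j\in\mathbb Q$ by hypothesis. Otherwise $D_j$ and $D_j^{1/v_j}$ are definable infinite cyclic groups, and $v_j\in\mathbb Q$ by (i). This proves the claim.

**(a)** Let $\Delta$ be an infinite cyclic subgroup of $\mathbb P$ belonging to $\mathcal H$ if there is one, and let $\Delta=\{1\}$ otherwise.

For $H\in\mathcal H$, the claim gives coordinates $T=Z\times T'$ with $\operatorname{cl}H=Z\times D$ and $D$ discrete. The projection of $H$ to $T'$ is dense in $D$, so it equals $D$. Thus $D$ and its coordinate projections belong to $\mathcal H$. By (i) and (ii), $D\cap\Delta_{T'}$ has finite index in $D$. So $H$ is standard, and Theorem 4.1 applies with $\mathcal R=\overline{\mathbb R}$.

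**(b)** Put
$$S'=\Delta_\omega\times\{(x,t)\in\mathbb P^d\times\mathbb P^d:(x_1t_1^{i\omega},\dots,x_dt_d^{i\omega})\in S\}.$$
This is a finite rank subgroup of $\mathbb P^{2d+1}$, and $(\mathcal R_\omega,S')$ is interdefinable with $(\overline{\mathbb R},S)$.

All $\mathbb U$-coordinates are trivial on the groups in the class $\mathcal H$ attached to $S'$. So the claim applies, and the argument of (a) proves (H1) with $\Delta=\Delta_\omega$. Apply Theorem 4.1, and rewrite quantifiers over $S'$ as quantifiers over $S$ using $\Sigma_\omega$. ∎
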